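\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\OS}{\Omega_{\mathrm S}}
\newcommand{\OF}{\Omega_{\mathrm F}}
\newcommand{\EF}{\mathcal F}
\newcommand{\ES}{\mathcal S}
\newcommand{\trel}{\tau_{\mathrm{rel}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The flip Markov chain\\ has nearly linear relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flip chain of Mahlmann and Schindelhauer (2005) is a local Markov chain on the connected $\Delta$-regular graphs with $n$ vertices. For even $\Delta$, Cooper, Dyer, Greenhill and Handley (2019) bounded its mixing time by $O(\Delta^{36}n^{16}\log n)$. We prove that the relaxation time is at most $n(\Delta\log n)^{O(1)}$ and the mixing time is at most $n^2(\Delta\log n)^{O(1)}$. This holds for all $\Delta\ge3$, odd or even, up to a small power of $n$. For fixed $\Delta$, it determines the relaxation time and the uniform mixing time up to polylogarithmic factors. We also improve the known bounds for all larger even degrees.

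The proof compares flips with switches only on expanders with few short cycles, and shows separately that the chain escapes quickly from all other graphs.

\bigskip
\noindent\emph{Keywords:} Markov chain; regular graph; connected graph; spectral gap
\end{abstract}

\section{Introduction}

Let $a,b,c,d$ be distinct vertices of a graph in which $ab,cd$ are edges and $ac,bd$ are not. Replacing $ab,cd$ by $ac,bd$ is a \emph{switch}. If $bc$ is also an edge, then this switch is a \emph{flip} on the path $(a,b,c,d)$. A flip preserves the degrees and the vertex sets of the components, and it involves only nearby vertices. For these reasons Mahlmann and Schindelhauer~\cite{MS} proposed random flips as a way for a peer-to-peer network to keep itself random.

We study how many flips this takes. Write $\trel$, $\tau(\eps)$ and $\tau_\infty(\eps)$ for the relaxation time, mixing time and uniform mixing time of the flip chain on connected $\Delta$-regular graphs with $n$ vertices. These are defined in Section~\ref{s:chains}. Our main result is the following.

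\begin{thm}\label{thm:main}
There are absolute constants $\kappa,C_0>0$ such that the following holds for all sufficiently large $n$. If $3\le\Delta\le n^\kappa$ and $\Delta n$ is even, then
\[ \Delta n/8\le\trel\le n\,(\Delta\log n)^{C_0}, \]
and for all $0<\eps<1$,
\[ \tau(\eps)\le\tau_\infty(\eps)\le n\,(\Delta\log n)^{C_0}\bigl(n+\log(\eps^{-1})\bigr). \]
Moreover, $\tau_\infty(\eps)=\Omega(\Delta n^2)$.
\end{thm}

For larger degrees we have a more modest improvement. Let $\gamma$ be the smallest nonzero Laplacian eigenvalue of the graph whose vertices are all $\Delta$-regular graphs on $n$ labelled vertices, and whose edges are the switches.

\begin{thm}\label{thm:large}
If $n$ is sufficiently large, $\Delta$ is even and $n^\kappa<\Delta\le n-2$, then $\trel=O(\Delta^{13}n^6/\gamma)$. If also $\Delta\le n/80$, then $\trel=O(\Delta^{12}n^5)$.
\end{thm}

Earlier proofs simulate every switch by flips. This is expensive on a graph with a sparse cut, since many switches must be routed through a few edges. We do not simulate switches on such graphs. Instead we prove that a function which varies little under flips has only a small part of its squared norm on graphs with many short cycles or a sparse cut. On the remaining graphs, the simulation costs a factor of only $(\Delta\log n)^{O(1)}$.

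Section~\ref{sec:switch} gives a lower bound on $\gamma$. Section~\ref{sec:flip} contains the analysis of the flip chain and ends with the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}. We first review earlier work and set up the tools that we need.

\subsection{Notation, terminology and history}

Graphs are simple. We write $\OS$ for the set of $\Delta$-regular graphs on $[n]=\{1,\dots,n\}$ and $\OF$ for the set of connected ones. Put
\[ m=\Delta n/2,\qquad q=\Delta-1. \]
The open and closed neighbourhoods of a vertex $v$ are $N(v)$ and $N[v]$, and $\partial S$ is the set of edges leaving a vertex set $S$. A subscript names the graph when necessary.

The flip chain is irreducible on $\OF$~\cite{MS}. Feder, Guetz, Mihail and Saberi~\cite{FGMS} proved that it mixes in polynomial time, by comparing it with the switch chain analysed in~\cite{CDG}. For even $\Delta$, Cooper, Dyer, Greenhill and Handley~\cite{CDGH} reduced the cost of this comparison to a factor $O(\Delta^{12}n^7)$ and obtained
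\[ \tau(\eps)\le480\,\Delta^{35}n^{15}\bigl(\Delta n\log(\Delta n)+\log(\eps^{-1})\bigr). \]
Theirs is the closest work to ours.

The switch chain is now much better understood. Tikhomirov and Youssef~\cite{TY} found its relaxation time on sparse regular bipartite graphs. Robertson~\cite{Rob} proved that the relaxation time is $O(m)$ on simple graphs when $m$ is at least a large multiple of $\Delta^8$. Fu, Qin and Wang~\cite{FQW} proved rapid mixing for all bipartite degree sequences, and a preprint of OpenAI~\cite{OAI} does so for all graphical sequences. In our normalisation, the bound in~\cite{OAI} is $\gamma\ge1/(2n^2)$.

Inserting such results into the comparison of~\cite{CDGH} gives $\trel=O(\Delta^{14}n^9/\gamma)$. For fixed even $\Delta$, this means $\trel=O(n^8)$ and mixing time $O(n^9\log n)$. We know of no better earlier bounds. Theorem~\ref{thm:main} lowers these exponents from $8$ and $9$ to $1$ and $2$, and Theorem~\ref{thm:large} saves a factor $\Delta n^3$ for the other even degrees.

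A related question is how soon random flips produce an expander. For a variant of the chain, Allen-Zhu et al.~\cite{ABLMO} showed that $O(n^2\Delta^2\sqrt{\log n})$ steps suffice when $\Delta=\Omega(\log n)$. Giakkoupis~\cite{Gia} obtained a quasilinear bound when $\Delta=\Omega(\log^2n)$. These results do not cover fixed degrees or give the distribution of the output.

\subsection{Graph-theoretical preliminaries}\label{s:prelim}

Put
\[ \ell=2\lceil\log_2n\rceil,\qquad \Lambda=\Delta\ell,\qquad \delta_0=1/(2\ell). \]
We write $X\lesssim X'$ if $X\le\Lambda^{O(1)}X'$, where the exponent is an absolute constant. In this subsection, Section~\ref{sec:flip} and the Appendix, we assume that $3\le\Delta\le n^\kappa$ and that $n$ is large. The constant $\kappa$ is chosen last, so small that each of the finitely many powers of $\Lambda$ in the proof is $o(n)$. All $o(\cdot)$ terms are uniform as $n\to\infty$.

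Give a cycle $C$ the \emph{weight} $q^{-|C|}$, and call it \emph{short} if $|C|\le\ell$. For $G\in\OS$, define
\[ Y(G)=1+\sum_{C\text{ short}}q^{-|C|}. \]
At most $q^j$ cycles of length $j$ pass through a given vertex, so the short cycles through a vertex have total weight at most $\ell$. A ball of radius $r$ has at most $3q^r$ vertices.

Let $L$ be the Laplacian of $G$, with eigenvalues $0=\mu_1\le\mu_2\le\cdots$ and orthonormal eigenvectors $\phi_1,\phi_2,\dots$, where $\phi_1$ is constant. We use the following terms.
\begin{itemize}
\item $\nu(G)$ is the number of eigenvalues $\mu_i\le\delta_0$.
\item A graph $J$ on a subset of $[n]$ is \emph{close} to $G$ if it has maximum degree at most $\Delta$ and contains all but at most $\Delta^2$ edges of $G$.
\item A vertex $b$ is \emph{$s$-treelike} if the ball of radius $\lceil\log_qs\rceil+2$ about $b$ induces a tree. We root this tree at $b$.
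\item $Z(G)$ is the set of vertices $b$ such that $b$ lies in a triangle or $G-N[b]$ is disconnected.
\end{itemize}

\begin{lemma}\label{lem:graphs}
Let $G\in\OF$ and $Y=Y(G)$.
\begin{enumerate}
\item[(i)] $\nu(G)\le8\ell^2Y$.
\item[(ii)] If $J$ is close to $G$, then every component of $J$ has diameter $\lesssim Y$.
\item[(iii)] Let $1\le s\le n/12$. All but at most $3q^{10}s^3Y$ vertices are $s$-treelike. If $b$ is $s$-treelike, then the subtree rooted at any vertex at distance two from $b$ has at least $s$ vertices, and so does every component of $G-N[b]$.
\item[(iv)] $|Z(G)|\lesssim Y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (iii), let $r=\lceil\log_qs\rceil+2$. A ball of radius $r$ which does not induce a tree contains a cycle of length at most $2r+1\le\ell$. There are at most $q^{2r+1}Y$ such cycles, and each lies in at most $3q^r$ of the balls. Since $q^r\le q^3s$, the first claim follows. The subtrees have at least $q^{r-2}\ge s$ vertices. As $G$ is connected, every component of $G-N[b]$ contains a vertex at distance two from $b$, and hence its subtree. The other parts are proved in the Appendix.
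\end{proof}

\subsection{The switch and flip Markov chains}\label{s:chains}

We use the flip chain of~\cite{CDGH}. From $G\in\OF$, choose one of the $\Delta^3n$ walks $(a,b,c,d)$ of length three uniformly at random. Perform the flip on this walk if it is a valid flip, and otherwise stay at $G$. The transition matrix $P$ is symmetric, so the stationary distribution $\pi$ is uniform. Every flip has probability at least $2/(\Delta^3n)$. The chain stays put with probability at least $1/\Delta$, so all eigenvalues of $P$ are at least $2/\Delta-1$.

Let $\lambda_*$ be the largest modulus of an eigenvalue of $P$ other than $1$, and put $\trel=(1-\lambda_*)^{-1}$. The mixing time $\tau(\eps)$ is the least $t$ such that $P^t(G,\cdot)$ is within total variation distance $\eps$ of $\pi$ for every $G$. The uniform mixing time $\tau_\infty(\eps)$ is the least $t$ such that $|P^t(G,G')/\pi(G')-1|\le\eps$ for all $G,G'$. Since $|\OF|\le n^{\Delta n}$, the standard spectral bound~\cite[Chapter~12]{LP} gives
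\begin{equation}\label{eq:mix}
\tau(\eps)\le\tau_\infty(\eps)\le\bigl\lceil\trel\,(\Delta n\log n+\log(\eps^{-1}))\bigr\rceil .
\end{equation}

For $f:\OS\to\mathbb R$, put $\|f\|^2=\sum_Gf(G)^2$ and
\[ \ES(f)=\sum_{\text{switches }\{G,G'\}}(f(G)-f(G'))^2,\qquad
   \EF(f)=\sum_{\text{flips }\{G,G'\}}(f(G)-f(G'))^2 . \]
Functions on $\OF$ are always extended by zero to $\OS$. No flip joins $\OF$ to its complement, so $\EF(f)$ is then a sum over flips within $\OF$. By the variational formula for the spectral gap,
\begin{equation}\label{eq:var}
\trel\le\max\Bigl\{\frac\Delta2,\ \frac{\Delta^3n}{2}\,\sup_f\frac{\|f\|^2}{\EF(f)}\Bigr\},
\end{equation}
where the supremum is over nonzero $f:\OF\to\mathbb R$ with sum zero.

\section{The spectral gap of the switch chain}\label{sec:switch}

Let $\mathcal L$ be the Laplacian of the switch graph on $\OS$. This graph is connected~\cite{Tay}, so $\gamma\|g\|^2\le\ES(g)$ whenever $g$ has sum zero. Robertson's theorem~\cite{Rob} would suffice for Theorem~\ref{thm:main}, but the following has a short proof and a wider range. It uses the squared-generator method of Caputo~\cite{Cap}. That method is applied to triples of rows or vertices in~\cite{FQW,OAI}, and we apply it to triples of edges.

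\begin{thm}\label{thm:switch}
We have $\gamma\ge m-20\Delta^2$. In particular, $\gamma\ge m/2$ if $\Delta\le n/80$.
\end{thm}

\begin{proof}
It suffices to show that $\|\mathcal Lg\|^2\ge(m-20\Delta^2)\ES(g)$ for all $g$. For $U\subseteq E(G)$, let $D_U(G)$ be the sum of $g(G)-g(G')$ over the switches $G\to G'$ which delete two edges of $U$. Let $U,U'$ range over pairs of edges of $G$, and $T$ over triples. Then $\mathcal Lg=\sum_UD_U$, and
\begin{equation}\label{eq:square}
(\mathcal Lg)^2=\sum_TD_T^2-(m-3)\sum_UD_U^2+\sum_{U\cap U'=\emptyset}D_UD_{U'} .
\end{equation}
We sum each term over $G$. For an edge set $F$, let $\mathcal L_F$ be the Laplacian of the subgraph of the switch graph induced by the graphs containing $F$. The sums of the $D_U^2$ and of the $D_T^2$ equal $\sum_F\|\mathcal L_Fg\|^2$, taken over $|F|=m-2$ and $|F|=m-3$ respectively.

Consider a switch $\{G,G'\}$. The edges of $G\cap G'$ among its four vertices form a matching, of size $j\le2$ say. The graphs containing $G\cap G'$ form a clique in the switch graph, of size $r=3$ if $j=0$ and $r=2$ otherwise. The Laplacian of this clique satisfies $\mathcal L_F^2=r\mathcal L_F$. Hence the second term of (\ref{eq:square}) gives $(g(G)-g(G'))^2$ the coefficient $-r(m-3)$.

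At least $m-4\Delta^2$ edges $e$ have no endvertex equal or adjacent to one of the four vertices. For such $e$, put $F=(G\cap G')-e$. The graphs containing $F$ correspond to the perfect matchings of $K_6$ which avoid $j$ given disjoint edges. We claim that $\mathcal L_F$ has second eigenvalue at least $5-j$.

The switch graph on all 15 perfect matchings of $K_6$ is 6-regular. Its adjacency matrix is $BB^{\top}-3I$, where $B$ is the $15\times15$ incidence matrix of matchings and edges. It is therefore cospectral with $B^{\top}B-3I$, the adjacency matrix of the Kneser graph $K(6,2)$, whose eigenvalues are $6$ (simple), $1$ and $-3$. A matching which avoids a given edge has exactly one neighbour containing that edge. So our induced subgraph has minimum degree at least $6-j$, and by interlacing its second adjacency eigenvalue is at most $1$. The claim follows.

Thus $\mathcal L_F^2\succeq(5-j)\mathcal L_F$, and $5-j\ge r+1$. All other sets $F$ contribute nonnegatively to the first term. Since $(r+1)(m-4\Delta^2)-r(m-3)\ge m-16\Delta^2$, the first two terms of (\ref{eq:square}) sum to at least $(m-16\Delta^2)\ES(g)$.

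The third term is a sum over ordered pairs of switches from $G$ which delete disjoint pairs of edges. If they also insert disjoint pairs of edges, then they commute and span a square $G_{00},G_{01},G_{10},G_{11}$. The four corners of the square together contribute
\[ 2\bigl(g(G_{00})-g(G_{01})-g(G_{10})+g(G_{11})\bigr)^2\ge0 . \]
A switch from $G$ shares an inserted edge with at most $2\Delta^2$ others. By the inequality $xy\ge-(x^2+y^2)/2$, such pairs contribute at least $-4\Delta^2\ES(g)$ in total.
\end{proof}

\section{Analysis of the flip chain}\label{sec:flip}

Fix $f:\OF\to\mathbb R$ with sum zero. Our goal is to prove $\|f\|^2\lesssim\EF(f)$. Sections~\ref{s:cycles} and~\ref{s:eigen} bound the part of $\|f\|^2$ carried by graphs with many short cycles or a small eigenvalue. Section~\ref{s:simulate} simulates switches from the other graphs, and Section~\ref{s:complete} combines these estimates. The general plan, a local Poincar\'e inequality together with an escape estimate, is familiar from the Lyapunov function method~\cite{BBCG}.

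\subsection{Sliding a vertex: frames}

A \emph{frame} is a graph $H$ on $[n]$ in which one vertex, always denoted by $b$, has degree $\Delta-2$ and all others have degree $\Delta$. Put $H^\circ=H-N_H[b]$, and call the edges of $H^\circ$ \emph{sites}. There are between $m-\Delta^2$ and $m$ sites. For a site $e=uv$, define
\[ H_e=H-uv+bu+bv\in\OS . \]
The pairs $(H,e)$ with $H_e=G$ correspond to the induced paths $xby$ of $G$, through $H=G-bx-by+xy$ and $e=xy$. For these pairs, both $H$ and $H^\circ$ are close to $G$. Each $G$ has at most $n\binom\Delta2=qm$ such paths, so
\begin{equation}\label{eq:count}
\sum_H\sum_{e\in E(H^\circ)}f(H_e)^2\le qm\,\|f\|^2 .
\end{equation}

If $uv$ and $vw$ are distinct sites, then the flip on $(u,b,v,w)$ takes $H_{uv}$ to $H_{vw}$. So $b$ can slide along the edges of $H^\circ$ by flips. This is the move used for a single run of the long-flip in~\cite{CDGH}. Let $\EF_H$ be the sum of $(f(H_e)-f(H_{e'}))^2$ over unordered pairs of sites with a common vertex. A flip and a choice of $b$ among its four vertices determine $H$, so
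\begin{equation}\label{eq:frames}
\sum_H\EF_H\le4\,\EF(f).
\end{equation}
If two sites $e,t$ lie in a component of $H^\circ$ of diameter at most $D$, then by Cauchy--Schwarz,
\begin{equation}\label{eq:osc}
(f(H_e)-f(H_t))^2\le(D+1)\,\EF_H .
\end{equation}

The next two lemmas use the same idea. We give the sites of each frame weights of bounded total, depending only on the frame. On a bad graph, these weights favour the sites which are actually occupied. We then use (\ref{eq:osc}) to replace the weighted average of $f^2$ over the sites by the uniform average, which (\ref{eq:count}) controls.

\subsection{Graphs with many short cycles}\label{s:cycles}

\begin{lemma}\label{lem:cycles}
Uniformly for $M\ge8\ell q^4$,
\[ \sum_{G:\,Y(G)\ge M}f(G)^2\lesssim\EF(f)+\frac{\|f\|^2}{M}. \]
\end{lemma}

\begin{proof}
For a site $e$ of a frame $H$, let $\omega_H(e)$ be the sum of $q^{-j}$ over all non-backtracking walks in $H$ which start at $b$, have length $j\le\ell$ and have last edge $e$. Then $\sum_e\omega_H(e)\le\ell$.

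Let $G\in\OF$ with $Y(G)\ge M$, and let $t\in E(G)$. Let $W(G,t)$ be the sum of $\omega_H(e)$ over the pairs $(H,e)$ such that $H_e=G$ and $t$ is a site in the same component of $H^\circ$ as $e$. We claim that
\begin{equation}\label{eq:claim}
Y(G)\lesssim W(G,t).
\end{equation}

Fix an endvertex of $t$ as root, and define the \emph{level} of a vertex to be its distance from the root. Give every other vertex $x$ a parent $x'$, a neighbour one level lower. Call a short cycle $C$ \emph{usable} if it has an edge $xb$ such that
\begin{enumerate}
\item[(a)] $\operatorname{level}(b)\ge\operatorname{level}(x)\ge3$ and $x'\notin N(b)$; and
\item[(b)] some $y\in N(b)\setminus N[x]$ has $by\notin E(C)$.
\end{enumerate}
In this case let $H$ be the frame given by the path $xby$. By (a), the edge $t$ and the path $x,x',x'',\dots$ to the root avoid $N_H[b]$. So $t$ and $xy$ are sites in the same component of $H^\circ$. By (b), going round $C$ from $b$ to $x$, avoiding the edge $bx$, and then stepping to $y$ is a non-backtracking walk of length $|C|$ in $H$. This walk determines $C$. Hence the usable cycles have total weight at most $W=W(G,t)$.

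Suppose that all vertices of a short cycle have level at least $4$, and that none lies in a triangle. Then the cycle is usable: take $x$ to be a vertex of lowest level on it.

Next consider a triangle with all levels at least $4$. Let $x$ be a vertex of lowest level on it and $b$ another of its vertices. If $x'\notin N(b)$, then $N[x]\ne N[b]$. By regularity there is a vertex $y\in N[b]\setminus N[x]$, which is not on the triangle, so the triangle is usable. If $x'\in N(b)$, then the same argument applies to the triangle $x'xb$ and its edge $x'x$, because $x''\notin N(x)$. In both cases $x$ lies on a usable triangle.

There are at most $q^3W$ usable triangles. So at most $3(\Delta+1)q^3W$ vertices of level at least $5$ lie in triangles. Every short cycle which is not usable passes through one of these vertices, or through one of the at most $3q^4$ vertices of level at most $4$. Therefore
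\[ Y(G)\le1+W+\ell\bigl(3(\Delta+1)q^3W+3q^4\bigr). \]
As $Y(G)\ge8\ell q^4$, this proves (\ref{eq:claim}).

For each pair $(H,e)$ counted in $W(G,t)$, Lemma~\ref{lem:graphs}(ii) and (\ref{eq:osc}) give
\[ f(G)^2\lesssim f(H_t)^2+Y(G)\,\EF_H. \]
Multiply by $\omega_H(e)$, sum over these pairs and over the $m$ edges $t$, and divide by $mY(G)$. By (\ref{eq:claim}) we obtain
\[ f(G)^2\lesssim\sum_{(H,e):\,H_e=G}\omega_H(e)\Bigl(\frac1{mM}\sum_{t\in E(H^\circ)}f(H_t)^2+\EF_H\Bigr). \]
Now sum over $G$, and use $\sum_e\omega_H(e)\le\ell$ together with (\ref{eq:count}) and (\ref{eq:frames}).
\end{proof}

From now on, let $M\ge\Lambda^5$ be a fixed power of $\Lambda$, large enough that
\begin{equation}\label{eq:wild}
\sum_{G:\,Y(G)\ge M}f(G)^2\le\Lambda^{O(1)}\EF(f)+o(1)\|f\|^2 .
\end{equation}

\subsection{Graphs with a small eigenvalue}\label{s:eigen}

Let $\mathcal T=\{G\in\OF:Y(G)<M\}$. By Lemma~\ref{lem:graphs}, there is a fixed power $K\ge\Lambda$ of $\Lambda$ such that, for every $G\in\mathcal T$, we have $\nu(G)\le K$ and $|Z(G)|\le K$, and every component of a graph close to $G$ has diameter at most $K$. Put
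\[ \delta=K^{-6},\qquad\delta_1=K^{-13}, \]
and note that $\delta_0\ge1/K$.

For a frame $H$ with Laplacian $L_H$, let $\Pi_H$ be the orthogonal projection onto the span of the eigenvectors of $L_H$ with eigenvalue at most $\delta$. This span contains the constant vector, so $\Pi_H\one_b\ne0$. Define
\[ \psi_H=\frac{\Pi_H\one_b}{\|\Pi_H\one_b\|},\qquad p_H(uv)=\frac{\psi_H(u)^2+\psi_H(v)^2}{\Delta}\quad(uv\in E(H^\circ)). \]
Then $\sum_ep_H(e)\le1$. Call $H$ \emph{sound} if $H^\circ$ is connected and has diameter at most $K$, and put
\[ \Sigma(G)=\sum_{(H,e):\ H_e=G,\ H\text{ sound}}p_H(e). \]
We show that $\Sigma(G)/q$ is almost at least $1$ throughout $\mathcal T$, and that a second small eigenvalue raises this bound to $2$.

\begin{lemma}\label{lem:trace}
Let $G\in\mathcal T$ and $k\in\{1,2\}$. If $\mu_k\le\delta_1$, then $\Sigma(G)\ge(k-o(1))\,q$.
\end{lemma}

\begin{proof}
Let $b\notin Z(G)$, and let $x,y$ be distinct neighbours of $b$. The path $xby$ is induced; let $H$ be its frame. Since $G-N[b]$ is connected and $b$ lies in no triangle, both $H^\circ$ and $H$ are connected. Both have diameter at most $K$, so $H$ is sound. Routing the edges $bx$ and $by$ along paths in $H$ gives
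\begin{equation}\label{eq:forms}
L\preceq(1+2K)L_H\preceq3KL_H .
\end{equation}

Put $\Gamma_b(\phi)=\sum_{u\in N_G(b)}(\phi(b)-\phi(u))^2$, so that $\sum_b\Gamma_b(\phi)=2\phi^{\top}L\phi$. A direct calculation gives
\[ (L_H-L)\phi=(\phi(b)-\phi(y))(\one_x-\one_b)+(\phi(b)-\phi(x))(\one_y-\one_b). \]
Hence, for all vectors $\phi$ and $\xi$,
\begin{equation}\label{eq:pert}
|\xi^{\top}(L_H-L)\phi|\le\sqrt{\Gamma_b(\xi)\Gamma_b(\phi)},\qquad\|(L_H-L)\phi\|^2\le3\,\Gamma_b(\phi).
\end{equation}
We will bound the two terms on the right of
\begin{equation}\label{eq:psi}
\psi_H(x)=\langle\psi_H,\Pi_H\one_x\rangle\ge\|\Pi_H\one_b\|-\|\Pi_H(\one_b-\one_x)\| .
\end{equation}

\emph{The first term.} Let $\alpha_b=(\sum_{i\le k}\phi_i(b)^2)^{1/2}$. If $k=1$, then $\|\Pi_H\one_b\|\ge\alpha_b$, as $\Pi_H\phi_1=\phi_1$. If $k=2$, projecting $\one_b=\Pi_H\one_b+(I-\Pi_H)\one_b$ onto the span of $\phi_1,\phi_2$ gives
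\[ \|\Pi_H\one_b\|\ge\alpha_b-\|(I-\Pi_H)\phi_2\|. \]
Since $(L_H-\mu_2I)\phi_2=(L_H-L)\phi_2$, we have by (\ref{eq:pert}) that
\[ \|(I-\Pi_H)\phi_2\|^2\le\frac{3\,\Gamma_b(\phi_2)}{(\delta-\delta_1)^2}\le12K^{12}\,\Gamma_b(\phi_2). \]
The sum of the last expression over all $b$ is at most $24/K$.

\emph{The second term.} Let $\xi$ be a unit eigenvector of $L_H$ with eigenvalue $\lambda\le\delta$. Write $\xi=\xi_0+\xi_1$, where $\xi_0=\sum_{i\le\nu(G)}c_i\phi_i$ and $\xi_1$ is orthogonal to these $\phi_i$. Both $\xi_1^{\top}(L_H-\lambda I)\xi$ and $\xi_1^{\top}(L-\lambda I)\xi_0$ are zero, so
\[ \xi_1^{\top}(L_H-\lambda I)\xi_1=-\xi_1^{\top}(L_H-L)\xi_0\le\sqrt{\Gamma_b(\xi_1)\Gamma_b(\xi_0)} . \]
By (\ref{eq:forms}), the left side is at least
\[ \Bigl(\frac1{3K}-\frac\delta{\delta_0}\Bigr)\xi_1^{\top}L\xi_1\ge\frac{\Gamma_b(\xi_1)}{4K}. \]
As $\sqrt{\Gamma_b}$ is a seminorm, it follows that $\Gamma_b(\xi)\le25K^2\,\Gamma_b(\xi_0)$. Now put
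\[ \rho_b=\sum_{2\le i\le\nu(G)}\frac{\Gamma_b(\phi_i)}{\mu_i},\qquad\text{so that}\quad\sum_b\rho_b\le2K . \]
By Cauchy--Schwarz and (\ref{eq:forms}),
\[ \Gamma_b(\xi_0)\le\rho_b\sum_i\mu_ic_i^2\le\rho_b\,\xi^{\top}L\xi\le3K\delta\rho_b. \]
Since $3K\delta\le\delta_0$, (\ref{eq:forms}) also shows that $\Pi_H$ has rank at most $\nu(G)\le K$. Summing over an orthonormal eigenbasis of its range, we get
\[ \|\Pi_H(\one_b-\one_x)\|^2\le\sum_\xi\Gamma_b(\xi)\le75K^{-2}\rho_b . \]
The sum of the last expression over all $b$ is at most $150/K$.

By (\ref{eq:psi}) and symmetry in $x,y$, both $\psi_H(x)$ and $\psi_H(y)$ are at least $\alpha_b-\epsilon_b$, where $\epsilon_b\ge0$ does not depend on $x,y$ and $\sum_b\epsilon_b^2=O(1/K)$. Summing over the $\binom\Delta2$ pairs $\{x,y\}$ at each $b$ gives
\[ \Sigma(G)\ge q\sum_{b\notin Z(G)}(\alpha_b-\epsilon_b)_+^2 , \]
where $z_+=\max\{z,0\}$. Finally, $G$ has diameter at most $K$ and $\phi_2$ takes both signs, so $\phi_2(b)^2\le K\mu_2$ for every $b$. Hence
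\[ \sum_{b\notin Z(G)}\alpha_b^2\ge k-K(1/n+K\delta_1)=k-o(1). \]
The lemma follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:eigen}
Let $\mathcal T_1=\{G\in\mathcal T:\mu_2\le\delta_1\}$. Then
\[ \sum_{G\in\mathcal T_1}f(G)^2\le\Lambda^{O(1)}\EF(f)+o(1)\|f\|^2 . \]
\end{lemma}

\begin{proof}
For sites $e,t$ of a sound frame, (\ref{eq:osc}) gives
\[ f(H_e)^2\le(1+1/K)f(H_t)^2+(K+1)^2\EF_H. \]
Average over $t$, multiply by $p_H(e)$ and sum over $e$ to get
\[ \sum_ep_H(e)f(H_e)^2\le\frac{1+1/K}{m-\Delta^2}\sum_tf(H_t)^2+(K+1)^2\EF_H . \]
Summing over sound frames, and using (\ref{eq:count}) and (\ref{eq:frames}),
\[ \sum_G\Sigma(G)f(G)^2\le(1+o(1))\,q\,\|f\|^2+4(K+1)^2\EF(f). \]
On the other hand, Lemma~\ref{lem:trace} gives
\[ \sum_G\Sigma(G)f(G)^2\ge q\sum_{G\in\mathcal T}f(G)^2+q\sum_{G\in\mathcal T_1}f(G)^2-o(q)\|f\|^2 . \]
The result follows, since (\ref{eq:wild}) bounds $\|f\|^2-\sum_{G\in\mathcal T}f(G)^2$.
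\end{proof}

\subsection{Simulating a switch}\label{s:simulate}

Put $h_0=\delta_1/4$ and $\beta=K^2/h_0$. For $G\in\OS$, define
\[ h(G)=\min_{1\le|S|\le n/2}\frac{|\partial S|+\beta}{|S|} . \]
The term $\beta$ will ensure that $h$ changes slowly under switches. Let
\[ \mathcal G=\{G\in\OF:\ Y(G)<2M,\ h(G)>h_0\},\qquad s=\frac{\beta+\Delta^2+1}{h_0} . \]
Note that $s\lesssim1$. A switch from $G\in\mathcal G$ is \emph{ordinary} if at least one of its four vertices is $s$-treelike in $G$. By Lemma~\ref{lem:graphs}(iii), the number of switches from $G$ which are not ordinary is $\lesssim1$, and hence is $o(m)$.

\begin{lemma}\label{lem:simulate}
The sum of $(f(G)-f(G'))^2$, over all $G\in\mathcal G$ and all ordinary switches $G\to G'$, is $\lesssim m\,\EF(f)$.
\end{lemma}

\begin{proof}
Let $J$ be close to some $G\in\mathcal G$. If $S\subseteq V(J)$ and $|S|\le n/2$, then $|\partial_JS|+\beta+\Delta^2\ge h_0|S|$. So a component of $J$ with at least $s$ vertices has more than $n/2$ vertices. There is thus at most one such component, which we call \emph{large}. The same inequality shows that $|\partial_JS|\ge|S|/s$ whenever $|S|\le n/2$ and $\partial_JS\ne\emptyset$. By Cheeger's inequality~\cite{Moh}, the large component has second Laplacian eigenvalue at least $1/(2\Delta s^2)$.

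Suppose that $J=H^\circ$ for a frame $H$, and work within the large component. Choose a site $e_v$ at each vertex $v$, and put $F(v)=f(H_{e_v})$. Then $\sum_v\sum_{e\ni v}(f(H_e)-F(v))^2\le\EF_H$, and so $\sum_{uv}(F(u)-F(v))^2\le2\EF_H$. The eigenvalue bound gives a number $z$ with $\sum_v(F(v)-z)^2\lesssim\EF_H$. Therefore $\sum_e(f(H_e)-z)^2\lesssim\EF_H$, and
\begin{equation}\label{eq:poincare}
\sum_{e,e'\text{ in the large component}}(f(H_e)-f(H_{e'}))^2\lesssim m\,\EF_H .
\end{equation}

Now take an ordinary switch $G\to G'$ which replaces $ab,cd$ by $ac,bd$. After relabelling, we may assume that $b$ is $s$-treelike. The switches with $bc\in E(G)$ are flips and contribute at most $2\EF(f)$ in total. So assume that $c,d\notin N_G[b]$.

Choose distinct $x,y\in N_G(b)\setminus\{a\}$ and a vertex $w\in N_G(c)\setminus(N_G[b]\cup\{d\})$. These exist because $\Delta\ge3$ and $c$ has at most one neighbour in $N_G(b)$. Define two frames
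\[ H=G-bx-by+xy,\qquad H'=H-ab-cd+ac+bd . \]
Both $xy$ and $cw$ are sites of both frames. We pass from $G$ to $G'$ through the graphs
\[ G=H_{xy},\qquad H_{cw},\qquad H'_{cw},\qquad H'_{xy}=G' . \]
The middle step is the flip on $(a,b,c,d)$.

The graphs $G-N_G[b]$, $H^\circ$ and $H'^\circ$ are close to $G$. By Lemma~\ref{lem:graphs}(iii), every component of $G-N_G[b]$ is large. So this graph is connected, and hence $H^\circ$ is connected too.

For $H'^\circ$, consider the tree about $b$ in $G$. Each of $a$ and $x$ has at least two children, and $d$ lies in the subtree of at most one child. So each of $a$ and $x$ is attached in $H'^\circ$ to an intact subtree with at least $s$ vertices, and both lie in the large component. So does $c$, as $ac$ is an edge of $H'^\circ$. Thus $xy$ and $cw$ lie in the large component for both frames.

Bound $(f(G)-f(G'))^2$ by three times the sum of the three squared increments. The triple $(H,xy,cw)$ determines $G$ and $b$, and leaves at most $2\Delta^2$ choices for the switch. Likewise, $(H',xy,cw)$ determines $G'$ and $b$, and leaves at most $2\Delta^2$ choices. By (\ref{eq:poincare}) and (\ref{eq:frames}), the first and third increments therefore contribute $\lesssim m\,\EF(f)$. Given the directed middle flip, we recover $G$ and the switch by choosing $b$, $w$ and $xy$, in at most $4\Delta m$ ways. So the middle increments also contribute $\lesssim m\,\EF(f)$.
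\end{proof}

\subsection{Completing the analysis}\label{s:complete}

We restrict $f$ to $\mathcal G$ using a smooth cutoff, as in the IMS localisation method~\cite{Sim}. Define $\chi=\min\{\chi_1,\chi_2\}$ on $\OS$, where
\[ \chi_1=\min\{1,(h/h_0-1)_+\},\qquad\chi_2=\min\{1,(2-Y/M)_+\} . \]

\begin{lemma}\label{lem:cutoff}
For every $G\in\OS$, the sum of $(\chi(G')-\chi(G))_+^2$ over all switches $G\to G'$ is $o(m)$.
\end{lemma}

\begin{proof}
It suffices to prove this for $\chi_1$ and $\chi_2$ separately. A switch can increase $\chi_1$ only if $h(G)<2h_0$. A set $S$ attaining $h(G)$ then has $|S|\ge\beta/(2h_0)$. A switch increases $h$ by at most $2/|S|$, and does so only if it deletes an edge meeting $S$. There are at most $2\Delta|S|m$ such switches. The sum for $\chi_1$ is therefore at most
\[ \frac{8\Delta m}{h_0^2|S|}\le\frac{16\Delta m}{h_0\beta}\le\frac{16m}K . \]

Let $Y_e\le\ell$ be the total weight of the short cycles through an edge $e$, so that $\sum_eY_e\le\ell Y(G)$. A switch which deletes $e$ and $e'$ decreases $Y$ by at most $Y_e+Y_{e'}$. So $\chi_2$ can increase only if $Y(G)\le4M$. In that case the sum for $\chi_2$ is at most $4mM^{-2}\sum_eY_e^2\le16m\ell^2/M=o(m)$.
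\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=\chi f$, which vanishes outside $\mathcal G$. If $\chi(G)<1$, then $Y(G)>M$ or $h(G)<2h_0$. In the latter case, the centred indicator of a set attaining $h(G)$ shows that $\mu_2\le2h(G)<\delta_1$. So (\ref{eq:wild}) and Lemma~\ref{lem:eigen} give
\begin{equation}\label{eq:fg}
\|f-g\|^2\le\Lambda^{O(1)}\EF(f)+o(1)\|f\|^2 .
\end{equation}

Next we bound $\ES(g)$. Suppose that a switch $\{G,G'\}$ is ordinary from at least one end in $\mathcal G$. Name the ends so that $\chi(G)\le\chi(G')$. Then
\[ (g(G)-g(G'))^2\le2(f(G)-f(G'))^2+2f(G)^2(\chi(G')-\chi(G))^2 , \]
and the two terms are controlled by Lemmas~\ref{lem:simulate} and~\ref{lem:cutoff}. For every other switch, use the bound $2g(G)^2+2g(G')^2$. Each graph in $\mathcal G$ is an end of only $o(m)$ of these. Altogether,
\begin{equation}\label{eq:Sg}
\ES(g)\le\Lambda^{O(1)}m\,\EF(f)+o(m)\|f\|^2 .
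\end{equation}

Let $\bar g$ be the mean of $g$ over $\OS$. Since $f$ has sum zero on $\OF$, Theorem~\ref{thm:switch} gives
\[ \|f\|^2\le\sum_{G\in\OF}(f(G)-\bar g)^2\le2\|f-g\|^2+2\|g-\bar g\|^2\le2\|f-g\|^2+\frac4m\ES(g). \]
Substituting (\ref{eq:fg}) and (\ref{eq:Sg}), and absorbing the term $o(1)\|f\|^2$, we find that $\|f\|^2\lesssim\EF(f)$. The upper bounds now follow from (\ref{eq:var}) and (\ref{eq:mix}).

For the lower bounds, note that each edge of the random walk $(a,b,c,d)$ is uniformly distributed over $E(G)$. So a given edge is deleted in one step with probability at most $2/m$. By symmetry, a given pair of vertices is an edge with stationary probability $\Delta/(n-1)\le1/2$. Using the indicator of this event as a test function gives $\trel\ge m/4$.

Now fix $S\subseteq[n]$ of even size with $n/3\le|S|\le n/2$, and let
\[ \mathcal A=\{G\in\OF:|\partial S|=2\}. \]
This set is nonempty: take Hamiltonian $\Delta$-regular graphs on $S$ and on its complement, and switch an edge of one Hamilton cycle with an edge of the other. In a connected graph, a vertex set is determined up to complementation by its boundary. So by symmetry,
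\[ \pi(\mathcal A)\le m^2\Big/\binom n{|S|}\le m^22^{-n/3}. \]
A flip on $(a,b,c,d)$ changes $|\partial S|$ only if $bc\in\partial S$. Hence $P^t(G,\mathcal A)\ge(1-2/m)^t$ for $G\in\mathcal A$. At time $t=\tau_\infty(\eps)$ this probability is at most $2\pi(\mathcal A)$, which forces $t=\Omega(mn)$.
\end{proof}

\section{Large even degrees}\label{sec:large}

Let $\ES_{\mathrm C}(f)$ be the part of $\ES(f)$ coming from switches between two connected graphs. We use one result of~\cite[Lemma~3.1 and the proof of Lemma~3.5]{CDGH}. For even $\Delta\ge4$ and $n\ge8$, every such switch can be assigned a path of at most $n^2/2$ flips, in such a way that no flip lies on more than $4\Delta^{10}n^3$ of the paths. By Cauchy--Schwarz,
\begin{equation}\label{eq:CDGH}
\ES_{\mathrm C}(f)=O(\Delta^{10}n^5)\,\EF(f).
\end{equation}
Their second stage, which deals with disconnected graphs, costs a further factor of order $\Delta n^3$. We replace it by an escape argument of constant cost.

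\begin{proof}[Proof of Theorem~\ref{thm:large}]
The switch chain on regular graphs mixes in polynomial time~\cite{CDG}, so $\gamma\ge n^{-O(1)}$. As $\Delta>n^\kappa$, we can fix a constant $j$ such that $n^3\Delta^{-2j}=o(\gamma)$.

Call $S$ a \emph{side} of $G$ if $|S|\le n/2$ and both $G[S]$ and $G-S$ are connected. Since $\Delta$ is even, $G$ has no bridge. So a switch which disconnects $G$ deletes the boundary of a side $S$ with $|\partial S|=2$. Such a side has $|S|>\Delta$. For $f:\OF\to\mathbb R$ with sum zero, we thus have
\begin{equation}\label{eq:sides}
\gamma\|f\|^2\le\ES(f)\le\ES_{\mathrm C}(f)+2\sum_{(G,S)}f(G)^2 ,
\end{equation}
where $(G,S)$ ranges over connected graphs and their sides with $|\partial S|=2$.

Given $(G,S)$, fix spanning trees of $G[S]$ and $G-S$, and generate $G=G_0,G_1,\dots,G_j$ as follows. At each step, choose an edge inside $S$ and an edge outside $S$ uniformly at random, among those which are not in the trees and do not touch the current boundary of $S$. Switch these two edges into two boundary edges. There are at least $(\Delta|S|/4)^2$ choices at each step. Each $G_i$ is connected and has $S$ as a side, with $2i+2$ boundary edges. By Cauchy--Schwarz,
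\[ f(G)^2\le(j+1)\,\mathbb E\Bigl[f(G_j)^2+\sum_{i<j}(f(G_i)-f(G_{i+1}))^2\Bigr]. \]

We sum this over $(G,S)$. Each step is undone by a switch of two boundary edges. So, given $G_i$ and $S$, there are $O(1)$ possible histories, each of probability $O((\Delta|S|)^{-2i})$.

For constant $k$, a given vertex lies in only $O(r^k)$ connected sets with at most $r$ vertices and at most $k$ boundary edges. Indeed, we can grow such a set by repeatedly accepting or rejecting its least undecided neighbour. This takes at most $r+k$ decisions, of which at most $k$ are rejections.

Let $r$ range over powers of two, and group the sets $S$ by $r/2<|S|\le r$. A given graph occurs as $G_j$ with total weight
\[ n\sum_rO\bigl(r^{2j+2}(\Delta r)^{-2j}\bigr)=O(n^3\Delta^{-2j})=o(\gamma). \]
If a given switch occurs as $G_i\to G_{i+1}$, then $S$ contains one of its four vertices. So it occurs with total weight
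\[ \sum_rO\bigl(r^{2i+2}(\Delta r)^{-2i-2}\bigr)=O(\Delta^{-2}\log n)=O(1). \]
The last sum in (\ref{eq:sides}) is therefore $O(\ES_{\mathrm C}(f))+o(\gamma)\|f\|^2$, and so $\gamma\|f\|^2=O(\ES_{\mathrm C}(f))$. The theorem follows from (\ref{eq:CDGH}), (\ref{eq:var}) and Theorem~\ref{thm:switch}.
\end{proof}

We have not tried to optimise $C_0$ or $\kappa$. It is conjectured in~\cite{CDGH} that the total variation mixing time is $O(n\log n)$ for fixed degree, and we have not proved this. By Theorem~\ref{thm:main}, the uniform mixing time is at least quadratic. So the remaining factor of $n$ cannot be removed by any method which also bounds $\tau_\infty$.

\appendix
\section{Short cycles, eigenvalues and separators}

\begin{proof}[Proof of Lemma~\ref{lem:graphs}(i)]
Let $A$ be the adjacency matrix of $G$, and let $A_j$ count non-backtracking walks of length $j$; see~\cite{ABLS} for this standard tool. A closed non-backtracking walk of length $\ell$ has a segment which traverses a cycle. A given cycle of length $j$ can be placed in at most $\ell$ positions, traversed in $2j$ ways, and extended to the full walk in at most $q^{\ell-j}$ ways. Hence
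\[ \operatorname{tr}A_\ell\le2\ell^2q^\ell(Y-1). \]

We have $A_1=A$, $A_2=A^2-\Delta I$ and $A_{j+1}=AA_j-qA_{j-1}$ for $j\ge2$. Let $\theta$ be an eigenvalue of $A$, let $z_1,z_2$ be the roots of $z^2-\theta z+q$, and put $u_j=\sum_{i=0}^jz_1^iz_2^{j-i}$. The corresponding eigenvalue of $A_\ell$ is $u_\ell-u_{\ell-2}$.

If the roots are not real, then they have modulus $\sqrt q$, so $|u_\ell-u_{\ell-2}|\le2\ell q^{\ell/2}$. If they are real, then they have the same sign. Since $\ell$ is even,
\[ u_\ell-u_{\ell-2}=z_1^\ell+z_2^\ell+(q-1)u_{\ell-2}\ge z_1^\ell+z_2^\ell . \]
Put $z_0=q(1-1/\ell)$. Then
\[ z_0+\frac q{z_0}=\Delta-\frac q\ell+\frac1{\ell-1}\le\Delta-\delta_0. \]
So if $\theta\ge\Delta-\delta_0$, there is a real root which is at least $z_0$, and $z_0^\ell\ge q^\ell/4$. As $q^{\ell/2}\ge n$, we get $\operatorname{tr}A_\ell\ge q^\ell(\nu(G)/4-2\ell)$. Comparing the two bounds on the trace proves (i).
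\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graphs}(ii)]
We use ball growing, as in~\cite{LR}. Add isolated vertices to $J$ so that its vertex set is $[n]$. Put $\eta=\delta_0/\Delta$ and $R=\lceil2\eta^{-1}\log n\rceil$, so that $(1+\eta)^R\ge n$. About each vertex of $J$ there is a ball $B$ of radius less than $R$ which grows by a factor of at most $1+\eta$ when the radius increases by one. Then $|\partial_JB|\le\delta_0|B|$.

Suppose that a component of $J$ has diameter $D$. Taking centres $2R$ apart on a geodesic, we find more than $D/(2R)$ such balls which are disjoint and pairwise non-adjacent. On the span of their indicators, $\phi^{\top}L_J\phi\le\delta_0\|\phi\|^2$. Now require $\phi$ to take equal values at the two ends of each edge of $G$ missing from $J$. This lowers the dimension by at most $\Delta^2$, and on the resulting subspace $\phi^{\top}L\phi\le\phi^{\top}L_J\phi$. Hence $D/(2R)\le\nu(G)+\Delta^2$, and (ii) follows from (i).
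\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graphs}(iv)]
Put $s_0=2\Delta^2/\delta_0$. By (iii), the number of vertices which are not $s_0$-treelike is $\lesssim Y$. These include all vertices lying in triangles.

Let $Z'$ be the set of $s_0$-treelike vertices $b$ for which $G-N[b]$ is disconnected. For $b\in Z'$, choose a component $S_b$ of $G-N[b]$ which does not contain vertex $1$. Then $|S_b|\ge s_0$ and $|\partial S_b|\le\Delta^2$. So the unit vector $\zeta_b=\one_{S_b}/\sqrt{|S_b|}$ has $\zeta_b^{\top}L\zeta_b\le\delta_0/2$, which implies that $\sum_{i\le\nu(G)}\langle\phi_i,\zeta_b\rangle^2\ge1/2$.

Let $D$ be the diameter of $G$. If $v\in S_b$, then $N[b]$ meets a fixed geodesic from $v$ to $1$. So each vertex lies in at most $(\Delta+1)(D+1)$ of the sets $S_b$. By Cauchy--Schwarz,
\[ \frac{|Z'|}2\le\sum_{i\le\nu(G)}\ \sum_{b\in Z'}\ \sum_{v\in S_b}\phi_i(v)^2\le\nu(G)(\Delta+1)(D+1). \]
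By (i) and (ii), the right side is $\lesssim Y^2$.
\end{proof}

\end{document}
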